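# Largest eigenvalues of sample autocovariance matrices: asymptotics, fluctuations and the transition to long memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\widehat\Gamma_N$ be the $N\times N$ sample autocovariance matrix computed from one trajectory $X_1,\dots,X_n$ of a stationary process. We determine the size and the limit law of its largest eigenvalues when $N/n\to r\in(0,\infty)$.

For a general nonlinear short memory process with spectral density $f$, we prove that $\lambda_{\max}(\widehat\Gamma_N)\sim K_r\max f\,\log n$, where $K_r<1$ is the best constant in a convolution inequality. The fluctuations are Gumbel, with an explicit centering. The top eigenvalues form a Poisson process in which each point is doubled, and their eigenvectors are modulations of a deterministic profile. This settles two conjectures of Xiao and Wu: the Gumbel conjecture is true, while the conjectured constant $1$ must be replaced by $K_1=0.6869\ldots$

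We also locate the transition to long memory. For a Gaussian process with autocovariance $(1+|h|)^{\rho}$, $\rho<0$, the fluctuations are Gumbel if and only if $\rho\le-1$. At $\rho=-1$ the largest eigenvalue is equivalent to $\frac12K_r\log^2n$.

## 1. Introduction

### The model.

Let $(X_t)_{t\in\mathbb Z}$ be a real centered stationary process with autocovariance function $\gamma$, and let $\Gamma_N=(\gamma(i-j))_{i,j\le N}$. From the observations $X_1,\dots,X_n$ one forms
$$
\widehat\Gamma_N=\big(\hat\gamma(i-j)\big)_{i,j\le N},\qquad \hat\gamma(h)=\frac1n\sum_{t=1}^{n-|h|}X_tX_{t+|h|},
$$
an empty sum being zero. We study the top of the spectrum of $\widehat\Gamma_N$ in the regime
$$
N,n\to\infty,\qquad r_N:=N/n\to r\in(0,\infty).\tag{1.1}
$$
The spectral density is normalized as $f(\theta)=\sum_h\gamma(h)e^{2\pi ih\theta}$, and $f_*=\max f$.

Merlevède, Najim and Tian [MNT] studied the unbounded largest eigenvalue of the sample covariance matrix of $n$ *independent copies* of $(X_1,\dots,X_N)$. For Gaussian long memory processes they showed that it is equivalent to $\lambda_{\max}(\Gamma_N)$ and has Gaussian fluctuations; see also [Ti]. They asked about non-Gaussian processes, the joint law of the top eigenvalues, the eigenvectors, and the border between long and short memory. We take up these four questions in the usual setting of time series analysis, where only one trajectory is available and its shifts replace the independent copies. The matrix then depends on $n$ random variables instead of $Nn$, and it behaves quite differently.

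The global spectrum of $\widehat\Gamma_N$ was described by Basak, Bose and Sen [BBS]. Wu and Pourahmadi [WP] proved that $\widehat\Gamma_n$ is not consistent in operator norm. Xiao and Wu [XW, Theorem 2] then showed, for a large class of short memory processes, that $\lambda_{\max}(\widehat\Gamma_n)$ lies between two constant multiples of $\log n$ with probability tending to one. In Section 2 of their paper they conjectured that

* **(C1)** $\lambda_{\max}(\widehat\Gamma_n)/(f_*\log n)\to1$ almost surely;
* **(C2)** $\lambda_{\max}(\widehat\Gamma_n)$, properly centered and scaled, has a Gumbel limit.

Both conjectures are modelled on results for the maximum of the periodogram [ACH, TW, LL].

For Toeplitz matrices with independent entries, Sen and Virág [SV] found the first order of the largest eigenvalue. It is governed by an extremal problem of Garsia, Rodemich and Rumsey [GRR]. Onatski [On] treated rectangular matrices, for which a bilinear version of that problem appears. These results are laws of large numbers, and they concern a different model. For $\widehat\Gamma_N$ we know of no earlier result that gives the constant in (C1) or a limit law.

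### Description of the main results.

Let $I_a=[-a/2,a/2]$ and
$$
K_r=\sup\big\{\|u*v\|_2^2:\ u\in L^2(I_r),\ v\in L^2(I_1),\ \|u\|_2=\|v\|_2=1\big\}.\tag{1.2}
$$
Under assumptions weaker than those of [XW], Theorem 2.2 gives the joint limit law of the top eigenvalues and the shape of their eigenvectors. In particular
$$
\frac{\lambda_{\max}(\widehat\Gamma_N)}{f_*\log n}\xrightarrow{\ \mathcal P\ }K_r<1,\qquad
\mathbb P\Big(\frac{\lambda_{\max}(\widehat\Gamma_N)-b_n}{K_rf_*}\le x\Big)\to e^{-e^{-x}},
$$
with an explicit $b_n$. Thus (C1) is false and (C2) is true.

To reach the fluctuations one needs the maximizers of (1.2) to be unique and nondegenerate, up to symmetries. Theorem 2.1 proves this for every $r$, using Efron's monotonicity theorem for log-concave densities.

### Long memory.

Theorem 2.4 treats the borderline case $\gamma(h)\approx1/|h|$ singled out in [MNT]. The Gumbel law survives, but the largest eigenvalue is now of order $\log^2n$ and comes from frequencies $n^{-1/2+o(1)}$. Under long memory the lowest frequencies take over. Theorem 2.5 shows that $\lambda_{\max}(\widehat\Gamma_N)/(n\gamma(n))$ then converges in law to the norm of a random compact operator.

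Two ideas in the proofs come from [SV]: discarding the small values of the symbol, and cutting the frequencies into random blocks. We need a relative precision $o(1/\log n)$, so we turn them into two-sided operator inequalities. We then expand each block to second order and count the relevant blocks by the Kac–Rice formula. The passage to non-Gaussian processes combines approximation by finitely dependent processes, as in [LL], with the Lindeberg method in the form of [Ch]. Bounding the Lipschitz constant of the logarithm of an extremizer by a coupling is an idea used for Markov chains in [CMS].

### Organization.

Section 2 contains the assumptions and the statements. Section 3 gives examples and open questions. The probabilistic results are proved in Section 4, and the extremal problem is solved in Section 5.

## 2. Notations and main theorems

### 2.1. Notations and assumptions

*Notations.* Eigenvalues are ordered as $\lambda_1\ge\lambda_2\ge\cdots$. For $u\in L^2(I_a)$ put $\hat u(\xi)=\int u(x)e^{-2\pi ix\xi}dx$. These transforms form the Paley–Wiener space $\mathcal B_a\subset L^2(\mathbb R)$, and $P_a$ is the orthogonal projection onto it. A bounded function is identified with the operator of multiplication by it.

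For a self-adjoint trace class operator $B$, $\det'(1-B)$ is the product of the numbers $1-\nu$ over the eigenvalues $\nu\ne1$ of $B$. We set $\Upsilon(y)=\sqrt y\,e^{-y}$ and $\Upsilon(\infty)=0$. The points of a Poisson process with intensity $e^{-x}dx$ are denoted by $\chi_1>\chi_2>\cdots$. The positive constants $c,C$ may change from line to line.

*Assumptions.* We always assume (1.1) and $\gamma(0)>0$.

**A1** (Short memory). One of the following holds.

(i) $X_t=g(W_t,W_{t-1},\dots)$ with $(W_t)$ i.i.d., $\mathbb E|X_0|^{2+\varepsilon_0}<\infty$ for some $\varepsilon_0\in(0,1]$, and
$$
\Theta(\ell):=\sum_{k>\ell}\|X_k-X_k'\|_{L^2}=o(1/\log\ell),
$$
where $X_k'$ is obtained from $X_k$ by replacing $W_0$ with an independent copy.

(ii) $(X_t)$ is Gaussian and $f$ is Hölder continuous.

Under (i), $\gamma$ is summable, so $f$ is continuous. The assumptions of [XW, Theorem 2] are (i) with the $L^{2+\varepsilon_0}$ norm in place of the $L^2$ norm, together with $\min f>0$.

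**A2** (Border). $(X_t)$ is Gaussian and $\gamma(h)=1/h+O(h^{-1-\varepsilon_0})$ as $h\to+\infty$, for some $\varepsilon_0>0$.

**A3** (Long memory). The function $\gamma$ is regularly varying with index $\rho\in(-1,0)$. For some $q>\max(2,\frac1{1+\rho})$, the $L^{2q}$ and $L^2$ norms are equivalent on the linear span of the $X_t$. The finite-dimensional laws of $(n^2\gamma(n))^{-1/2}\sum_{1\le t\le nx}X_t$, $x\in[0,1]$, converge to those of a process $\mathsf B$.

The last two conditions of A3 are automatic for Gaussian processes, and $\mathsf B$ is then a fractional Brownian motion. They also hold for Hermite polynomials of Gaussian processes in the range of the noncentral limit theorem [PT].

### 2.2. Main results

We begin with the extremal problem, which provides the constants. By Plancherel's formula, $\|u*v\|_2^2=\int|\hat u\hat v|^2$.

**Theorem 2.1.** *Let $r>0$ and $K=K_r$.*

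*(a) Problem (1.2) has a unique nonnegative maximizer $(\phi,\psi)$. Both functions are even, log-concave and at most $K^{-1/2}$. They are positive and $C^1$ on the closed intervals $I_r$ and $I_1$. With $F=\hat\phi$ and $G=\hat\psi$, the Fourier transforms of all maximizers are the pairs $(e^{i\vartheta}F(\cdot-\xi),e^{i\vartheta'}G(\cdot-\xi))$. Moreover $K<1$.*

*(b) Let $r_k\to r$, and let $F_k\in\mathcal B_{r_k}$ and $G_k\in\mathcal B_1$ have norm at most one. If $\int|F_kG_k|^2\to K$, then the $L^2$ distance from $(F_k,G_k)$ to this set of pairs tends to zero.*

*(c) Define the trace class operators*
$$
A=K^{-1}P_rG^2P_r,\qquad B_-=K^{-1}P_1F^2P_1,\qquad D=K^{-1}P_rFGP_1 .
$$
*The largest eigenvalue of $A$ and of $B_-$ is $1$. It is simple, with eigenvector $F$ and $G$ respectively. Let $R=(1-A)^{-1}$ on $F^\perp$ and $RF=0$. Then*
$$
B_+=B_-+4D^*RD
$$
*satisfies $0\le B_+\le1$, and $\ker(1-B_+)$ is spanned by $G$ and $G'$.*

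*(d) The number $K_r$, the functions $\phi,\psi$ (in $L^2$) and the operators $A,B_\pm$ (in trace norm) depend continuously on $r$.*

For $r=1$, the Cauchy–Schwarz inequality reduces (1.2) to the problem of [GRR, SV], so $K_1=(0.8288\ldots)^2=0.6869\ldots$ Put
$$
\mu=\int x^2\psi(x)^2dx,\qquad c_r=\left(\frac{\pi\mu}{\det'(1-B_-)\det'(1-B_+)}\right)^{1/2}\in(0,\infty).\tag{2.1}
$$
**From here until the end of Section 4, $K,\phi,\psi,c_r$ and the other objects just defined are taken at the parameter $r_N$.** For a frequency $\theta$, define $e_\theta\in\mathbb C^N$ by
$$
e_\theta(j)=n^{-1/2}\,\phi\Big(\frac{j-(N+1)/2}{n}\Big)\,e^{2\pi ij\theta}.
$$
Let $\mathsf P_k$ be the orthogonal projection onto the top $2k$ eigenvectors of $\widehat\Gamma_N$.

**Theorem 2.2.** *Assume A1. Let $a_n=Kf_*$ and, for large $n$, let $b_n>a_n$ be the unique solution of*
$$
c_r\,n\int_0^1\Upsilon\Big(\frac{b_n}{Kf(\theta)}\Big)d\theta=1.\tag{2.2}
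$$
*Then $b_n\sim Kf_*\log n$, and for every fixed $k$,*
$$
\Big(\frac{\lambda_j(\widehat\Gamma_N)-b_n}{a_n}\Big)_{j\le2k}\xrightarrow{\ \mathcal D\ }(\chi_1,\chi_1,\chi_2,\chi_2,\dots,\chi_k,\chi_k).\tag{2.3}
$$
*Moreover, there are random frequencies $\theta_1,\dots,\theta_k\in(0,1/2)$ such that*
$$
\Big\|\mathsf P_k-\sum_{l\le k}\big(e_{\theta_l}e_{\theta_l}^*+e_{-\theta_l}e_{-\theta_l}^*\big)\Big\|\xrightarrow{\ \mathcal P\ }0,\tag{2.4}
$$
*and $f(\theta_l)\to f_*$ in probability.*

Since $\chi_1$ has the Gumbel law, this contains the statements made in the introduction. It also gives the limit law of the estimation error.

**Corollary 2.3.** *Under A1, $\|\widehat\Gamma_N-\Gamma_N\|=\lambda_{\max}(\widehat\Gamma_N)-f_*+o_P(1)$. Hence $(\|\widehat\Gamma_N-\Gamma_N\|+f_*-b_n)/a_n$ converges to the Gumbel law.*

*Proof.* We have $0\le\Gamma_N\le f_*$, and $\langle(f_*-\Gamma_N)e_\theta,e_\theta\rangle=f_*-f(\theta)+o(1)$ uniformly in $\theta$. By (2.4), $\|(f_*-\Gamma_N)\mathsf P_k\|\to0$ in probability. Up to $o_P(1)$, the matrix $\widehat\Gamma_N-\Gamma_N$ is therefore block diagonal. It equals $\widehat\Gamma_N-f_*$ on the range of $\mathsf P_k$, and it lies between $-f_*$ and $\lambda_{2k+1}(\widehat\Gamma_N)$ on the complement. By (2.3), the limiting probability that $\lambda_1-\lambda_{2k+1}>f_*$ tends to one as $k\to\infty$. ∎

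### 2.3. The transition to long memory

**Theorem 2.4.** *Assume A2 and let $\gamma_\circ=\gamma(0)+2\sum_{h\ge1}(\gamma(h)-1/h)$. Then (2.3) and (2.4) hold with*
$$
a_n=K\log n,\qquad b_n=\frac K2\Big(\log n+\log\log n+\frac{\gamma_\circ}2+\log\frac{c_r}{2\sqrt\pi}\Big)^2,
$$
*and $\log\theta_l/\log n\to-1/2$ in probability.*

**Theorem 2.5.** *Assume A3 and let $Z_\infty(\xi)=\int_0^1e^{-2\pi i\xi(x-1/2)}d\mathsf B(x)$. With $r=\lim r_N$, the operator $P_r|Z_\infty|^2P_r$ is almost surely compact, and for every $k$,*
$$
\Big(\frac{\lambda_j(\widehat\Gamma_N)}{n\gamma(n)}\Big)_{j\le k}\xrightarrow{\ \mathcal D\ }\big(\lambda_j(P_r|Z_\infty|^2P_r)\big)_{j\le k}.
$$
*For a Gaussian process, no centering and scaling of $\lambda_{\max}(\widehat\Gamma_N)$ has a Gumbel limit.*

For the Gaussian process with $\gamma(h)=(1+|h|)^\rho$, the three theorems give the following picture.

| | size of $\lambda_{\max}(\widehat\Gamma_N)$ | scale of the fluctuations | limit law |
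|---|---|---|---|
| $\rho<-1$ | $K_rf_*\log n$ | $1$ | Gumbel |
| $\rho=-1$ | $\frac12K_r\log^2n$ | $\log n$ | Gumbel |
| $-1<\rho<0$ | of order $n^{1+\rho}$ | $n^{1+\rho}$ | functional of fractional Brownian motion |

## 3. Additional applications and open questions

### 3.1. Additional applications

*Uncorrelated processes.* If A1 holds and $f\equiv1$, then (2.2) gives
$$
b_n=K\big(\log n+\tfrac12\log\log n+\log c_r\big)+o(1).
$$
Independence is not needed. The resulting largest eigenvalue test of white noise therefore keeps its asymptotic level for conditionally heteroscedastic processes that satisfy A1.

*Nondegenerate spectral peaks.* Suppose that $f$ is $C^2$ and attains its maximum at finitely many points $\omega_j\in\mathbb R/\mathbb Z$, with $f''(\omega_j)<0$. By Laplace's method the $\log\log n$ term disappears:
$$
b_n=Kf_*\log\Big(c_r\,n\sum_j\sqrt{2\pi f_*/|f''(\omega_j)|}\Big)+o(1).
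$$

*Spurious oscillations.* In singular spectrum analysis, a pair of nearly equal leading eigenvalues with sinusoidal eigenvectors is often read as a periodic component. By (2.3) and (2.4), every process satisfying A1 produces such pairs, including pure noise.

### 3.2. Open questions

*Short windows.* We do not treat $N=o(n)$. When $N$ is of order $n/\log n$, the largest eigenvalue should be of order one, and a different extremal problem should appear.

*The border.* Theorem 2.4 does not cover $\gamma(h)=\ell(h)/h$ for a general slowly varying function $\ell$.

*Almost sure convergence.* Convergence in probability to $K_1$ is enough to refute (C1). We have not proved that this convergence is almost sure.

## 4. Proofs of Theorems 2.2, 2.4 and 2.5

In Sections 4.1–4.3 we write $r$ for $r_N$. By Theorem 2.1(d), all constants and spectral gaps are uniform in $n$. Put
$$
L=\log n,\qquad m=\exp\big((\log L)^2\big).
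$$
A quantity is *negligible* if it is $O(m^{-c})$ for some $c>0$. It remains negligible after multiplication by a power of $L$. Note also that $m=n^{o(1)}$. "With high probability" means with probability tending to one.

### 4.1. A short reminder

*Toeplitz forms.* For a vector $v$ of length $k\in\{N,n\}$, let
$$
\hat v(\xi)=n^{-1/2}\sum_{j=1}^kv_j\,e^{-2\pi i\xi(j-(k+1)/2)/n}.
$$
For an $n$-periodic function $s$, define the $N\times N$ matrix $T_N[s]$ by $\langle T_N[s]v,v\rangle=\int_{-n/2}^{n/2}s|\hat v|^2$. With $X=(X_1,\dots,X_n)$ we have $\widehat\Gamma_N=T_N[|\hat X|^2]$.

Let $\operatorname{sinc}x=\frac{\sin\pi x}{\pi x}$ and $\Delta_k(x)=\frac{\sin\pi x}{k\sin(\pi x/k)}$. For $|x|\le k/2$,
$$
|\Delta_k(x)|\le \frac C{1+|x|},\qquad|\Delta_k(x)-\operatorname{sinc}x|\le \frac Ck.\tag{4.1}
$$
We index the Fourier basis $(\mathsf b_\kappa)$ of $\mathbb C^N$ by $\kappa\in r^{-1}\mathbb Z$ modulo $n$, so that $\hat{\mathsf b}_\kappa(\xi)=\sqrt r\,\Delta_N(r(\xi-\kappa))$. The functions $\sqrt r\operatorname{sinc}(r(\xi-\kappa))$, $\kappa\in r^{-1}\mathbb Z$, form an orthonormal basis of $\mathcal B_r$.

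*Perturbation of the top eigenvalue.* Let $M$ be compact and self-adjoint on $\mathcal B_r$, with $\|M-A\|\le\delta$ and $\delta$ small. Let $v$ be the component of $MF$ orthogonal to $F$. The Schur complement formula gives
$$
\lambda_1(M)=\langle MF,F\rangle+(1+O(\delta))\langle Rv,v\rangle.\tag{4.2}
$$
Also $\lambda_2(M)\le\lambda_2(A)+\delta$, and $M$ has a top eigenvector within $O(\delta)$ of $F$.

*Gaussian isoperimetry* [Bo]. If a set has Gaussian measure at least $1/2$, its sum with the Cameron–Martin ball of radius $u$ has measure at least $1-e^{-u^2/2}$.

*The Kac–Rice formula* [AW, Theorems 6.3 and 6.4]. Let $Y$ be a smooth Gaussian field whose gradient has a nondegenerate law at each point, and let $\Phi(p)\ge0$ be a functional of a field jointly Gaussian with $Y$. Then
$$
\mathbb E\sum_{p:\nabla Y(p)=0}\Phi(p)=\int\mathbb E\big[|\det\nabla^2Y(p)|\,\Phi(p)\,\big|\,\nabla Y(p)=0\big]\,\mathsf p_{\nabla Y(p)}(0)\,dp,
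$$
where $\mathsf p$ denotes the density. The analogous formula holds for $k$-tuples of critical points, on sets where the $k$ gradients are jointly nondegenerate.

*A martingale inequality.* If the $d_i$ are martingale differences with values in $\mathbb R^n$, then
$$
\mathbb E\Big\|\sum_i\hat d_i\Big\|_\infty^2\le CL\sum_i\mathbb E\|\hat d_i\|_\infty^2.\tag{4.3}
$$
Indeed, for $q\ge2$ the same inequality holds in $L^q$ with constant $q-1$ [Pi, Section 2]. For $q=L$, the normalized $L^q$ norm and the supremum norm are equivalent on trigonometric polynomials of degree $n$.

### 4.2. Reduction to a Gaussian symbol

Let $(\zeta_k)_{k\in\mathbb Z}$ be i.i.d., with independent standard normal real and imaginary parts. Set
$$
Z(\xi)=\sum_k\zeta_k\operatorname{sinc}(\xi-k).
$$
This is the standard Gaussian field of $\mathcal B_1$, viewed as a real Hilbert space. It is smooth, and its law is invariant under translations and under multiplication by phases.

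Let $\Xi=[m^3,n/2-m^3]$ and $\Xi'=[2m^3,n/2-2m^3]$. We are given a random continuous function $s\ge0$ that is even and $n$-periodic, a deterministic continuous function $w\ge0$ on $\Xi$, numbers $\sigma_n\asymp L$, and a Borel set $\Xi_0\subset\Xi$. We assume the following.

**H1.** $w\le CL^{-1/2}$, and the oscillation of $w$ on intervals of length $m^2$ is negligible.

**H2.** With high probability, $\sup_\Xi\big|s-K^{-1}w^2|Z|^2\big|$ is negligible and $s\le L^{-1/2}$ on $[0,n/2]\setminus\Xi'$.

**H3.** For every $x\in\mathbb R$, with $u_x(\xi)=(1+x/\sigma_n)^{1/2}/w(\xi)$,
$$
2c_r\int_{\Xi_0}\Upsilon(u_x^2/2)\,d\xi\to e^{-x},\qquad\int_{\Xi\setminus\Xi_0}\Upsilon(u_x^2/2)\,d\xi\to0 .
$$

Let $\mathcal E(k,\epsilon)$ be the set of orthogonal projections $E$ of rank $2k$ with two properties. The range of $E$ lies in the span of at most $m^2$ vectors $\mathsf b_\kappa$. In addition, $E$ is within $\epsilon$ of $\sum_{l\le k}(e_{\theta_l}e_{\theta_l}^*+e_{-\theta_l}e_{-\theta_l}^*)$ for some $\theta_l\in\Xi_0/n$.

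**Theorem 4.1.** *Under H1–H3, the matrix $T=T_N[s]$ satisfies, for all $k\ge1$ and $\epsilon>0$,*
$$
\big(\sigma_n(\lambda_j(T)-1)\big)_{j\le2k}\xrightarrow{\ \mathcal D\ }(\chi_1,\chi_1,\dots,\chi_k,\chi_k),\tag{4.4}
$$
$$
\sigma_n\Big(\sum_{j\le2k}\lambda_j(T)-\sup_{E\in\mathcal E(k,\epsilon)}\operatorname{tr}(ET)\Big)\xrightarrow{\ \mathcal P\ }0.\tag{4.5}
$$

We prove this in Section 4.3. We first deduce the main results from it.

*Proof of Theorems 2.2 and 2.4.* Take $T=\widehat\Gamma_N/b_n$ and $\sigma_n=b_n/a_n$. Fix a small $\epsilon>0$. Let $\Xi_0=\{\xi\in\Xi:f(\xi/n)\ge f_*-\epsilon\}$ under A1, and $\Xi_0=[n^{1/2-\epsilon},n^{1/2+\epsilon}]$ under A2.

It suffices to prove (4.4) and (4.5). The first is (2.3). The second implies the statements on eigenvectors, because $\epsilon$ is arbitrary and
$$
\sum_{j\le2k}\lambda_j(T)-\operatorname{tr}(ET)\ge\tfrac12\big(\lambda_{2k}(T)-\lambda_{2k+1}(T)\big)\|E-\mathsf P_k\|_F^2 .
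$$

**Step 1: the centering.** We check H3 for $w^2=Kf(\xi/n)/(2b_n)$. In this case $u_x^2/2=(b_n+a_nx)/(Kf)$.

Under A1, the left side of (2.2) is strictly decreasing in $b_n\ge a_n$. Since $f$ is continuous, the integral is $\exp(-(1+o(1))b_n/a_n)$. Hence $b_n\sim a_nL$. The complement of $\Xi_0$ contributes $O(n^{-c})$, for every $\epsilon>0$. On $\Xi_0$, replacing $b_n$ by $b_n+a_nx$ multiplies the integrand by $e^{-xf_*/f}(1+o(1))$. This gives H3.

H3 remains true if $f$ is replaced in the definition of $w$ by a function $\tilde f\geq0$ with $\|\tilde f-f\|_\infty=o(1/L)$. Indeed, the exponent changes by $o(1)$ where $f\ge f_*/2$, and elsewhere both integrands are at most $n^{-2+o(1)}$.

Under A2, $f(\theta)$ is the sum of $-2\log|2\sin\pi\theta|$ and a Hölder function equal to $\gamma_\circ$ at $0$. Put $y=\gamma_\circ/2-\log(2\pi\theta)$, so that $f=2y+O(\theta^c)$ on $(0,1/2]$. Write $b_n+a_nx=2K\Lambda^2$, where $\Lambda\sim L/2$. The range $y\le L/10$ contributes $o(1)$, and elsewhere $f=2y+O(n^{-c})$. Therefore
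$$
2c_r\int_\Xi\Upsilon(u_x^2/2)\,d\xi\sim\frac{c_rne^{\gamma_\circ/2}}\pi\int_0^\infty\frac{\Lambda}{\sqrt y}\,e^{-y-\Lambda^2/y}dy=\frac{c_rne^{\gamma_\circ/2}}{\sqrt\pi}\Lambda e^{-2\Lambda}\to e^{-x}.
$$
The integral concentrates on $y=(1+o(1))\Lambda$, which corresponds to points of $\Xi_0$.

**Step 2: Gaussian processes.** Let $X$ be Gaussian with spectral density $\tilde f$. We allow two cases:

* $\tilde f=f$, under A1(ii) or A2;
* under A1(i), $\tilde f$ is a trigonometric polynomial of degree at most $n^{1/20}$, with $\|\tilde f-f\|_\infty=o(1/L)$.

Take $s=|\hat X|^2/b_n$ and $w^2=K\tilde f(\xi/n)/(2b_n)$. Then H3 holds by Step 1. Condition H1 follows from Hölder continuity, from the form of the singularity, or from Bernstein's inequality, according to the case.

To check H2, represent $X$ as a real Gaussian white noise $W$ filtered by $\tilde f^{1/2}$. For $\xi\in\Xi$,
$$
\mathbb E\big|\hat X(\xi)-\tilde f(\xi/n)^{1/2}\hat W(\xi)\big|^2\le\int_{|\eta-\xi|\le n/2}\big|\tilde f(\eta/n)-\tilde f(\xi/n)\big|\,\Delta_n(\xi-\eta)^2d\eta .
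$$
By (4.1) this is negligible. The logarithmic singularity contributes $O(L/\xi)$, and the other terms contribute $O(n^{-c})$.

Next, $\hat W(\xi)=\sum_k\hat W(k)\Delta_n(\xi-k)$, where $k$ runs over the $n$ integers closest to $\xi$ and the $\hat W(k)$ are orthonormal. We may take $\zeta_k=\sqrt2\,\hat W(k)$ for $0<k<n/2$ and choose the other $\zeta_k$ independently. Then (4.1) gives $\mathbb E|\sqrt2\hat W(\xi)-Z(\xi)|^2\le Cm^{-3}$ on $\Xi$.

Thus $\hat X(\xi)-(\tilde f(\xi/n)/2)^{1/2}Z(\xi)$ is Gaussian with negligible variance, uniformly on $\Xi$. With high probability, $\hat X$, $Z$ and their derivatives are $O(L)$ on $[0,n]$. A union bound over a grid of mesh $1/m$ proves the first part of H2.

Finally, $\mathbb E|\hat X(\xi)|^2\le Cb_n/L$ for all $\xi$. The same grid gives $s\le C(\log m)/L$ on $[0,n/2]\setminus\Xi'$ with high probability. So H2 holds, and Theorem 4.1 applies. This settles A1(ii) and A2.

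**Step 3: smooth test functions.** Assume A1(i). For $x\in\mathbb R^n$, let $\mathbf C(x)$ be the matrix of the map $v\mapsto n^{-1/2}x*v$ from $\mathbb C^N$ to $\mathbb C^{N+n-1}$. Then $\widehat\Gamma_N=\mathbf C(X)^*\mathbf C(X)$ and $\|\mathbf C(x)\|\le\|\hat x\|_\infty$.

Choose a $1/n$-net $\mathcal E'\subset\mathcal E(k,\epsilon)$ of cardinality at most $\exp(Cm^4L)$. Let $\Phi_j(x)$ be the sum of the $j$ largest singular values of $\mathbf C(x)$. Let $\Phi_*(x)$ be the maximum, over $E\in\mathcal E'$, of the trace norm of $\mathbf C(x)E$. Put
$$
V(x)=\sqrt{b_n}\,\Big(\Phi_1-\sqrt{b_n},\ \dots,\ \Phi_{2k}-2k\sqrt{b_n},\ \Phi_{2k}-\Phi_*\Big).
$$
Each singular value of $\mathbf C(x)E$ is at most the corresponding one of $\mathbf C(x)$. Hence (4.4) and (4.5) together are equivalent to the convergence in law of $V(X)$ to a specified vector whose last coordinate is zero. Also
$$
|V(x)-V(x')|\le C\sqrt L\,\|\hat x-\hat x'\|_\infty.\tag{4.6}
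$$

Each of $\Phi_j(x)$ and $\Phi_*(x)$ is the largest eigenvalue of a Hermitian matrix $\mathcal L(x)$ that is linear in $x$, has size $\exp(n^{o(1)})$, and satisfies $\|\mathcal L(x)\|\le C\|\hat x\|_\infty$. To construct it, take the Hermitian dilation and then its additive compound, whose eigenvalues are the sums of $j$ eigenvalues. For $\Phi_*$, take also a direct sum over $\mathcal E'$.

Replace $\lambda_1(\mathcal L)$ by $\beta^{-1}\log\operatorname{tr}e^{\beta\mathcal L}$. For a suitable $\beta=n^{o(1)}$, this turns $V$ into a smooth function $\tilde V$ with $\|\tilde V-V\|_\infty\to0$. Duhamel's formula and Hölder's inequality give
$$
\Big|\frac{d^j}{dt^j}\operatorname{tr}e^{H+tH'}\Big|\le\|H'\|^j\operatorname{tr}e^{H+tH'}
$$
for Hermitian $H,H'$. So if $\Psi$ has three bounded derivatives, the derivatives of $\Psi\circ\tilde V$ of order $j\le3$ in a direction $y$ are at most $n^{o(1)}\|\hat y\|_\infty^j$. Its second-order Taylor remainder is therefore at most $n^{o(1)}\|\hat y\|_\infty^{2+\varepsilon_0}$.

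**Step 4: replacement.** Let $X_t^{(j)}=\mathbb E[X_t\mid W_{t-j},\dots,W_t]$ and $\ell=\lfloor n^{\varepsilon_0/20}\rfloor$. For fixed $j$, the variables $X_t^{(j)}-X_t^{(j-1)}$ are martingale differences as $t$ decreases. Their $L^2$ norm is at most $\|X_j-X_j'\|_{L^2}$. Applying (4.3) and summing over $j>\ell$, we get
$$
\mathbb E\|\hat X-\hat X^{(\ell)}\|_\infty\le C\sqrt L\,\Theta(\ell)=o(L^{-1/2}).
$$
By (4.6), $V(X)-V(X^{(\ell)})\to0$ in probability.

Let $\tilde f$ be the spectral density of $X^{(\ell)}$. The same decomposition at a single frequency, with the sample size sent to infinity, gives $|f^{1/2}-\tilde f^{1/2}|\le\Theta(\ell)=o(1/L)$. Step 2 thus applies to the Gaussian process $\tilde X$ with density $\tilde f$.

Cut $\{1,\dots,n\}$ into blocks of length $\ell^3$ separated by gaps of length $\ell$. For both $X^{(\ell)}$ and $\tilde X$, the blocks are independent of one another, and so are the gaps. By (4.3) and (4.6), setting the gaps to zero changes $V$ by $O_P(L\ell^{-1/2})$.

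Now exchange the blocks of $X^{(\ell)}$ for those of an independent $\tilde X$, one at a time. Means and covariances agree. By Step 3, the total change in $\mathbb E\Psi(\tilde V)$ is at most
$$
n^{o(1)}\cdot n\cdot(\ell^3n^{-1/2})^{2+\varepsilon_0}\to0.
$$
Hence $V(X)$ has the same limit law as $V(\tilde X)$. ∎

### 4.3. Proof of Theorem 4.1

For $p=(\xi,\vartheta)\in\mathbb R\times\mathbb R/2\pi\mathbb Z$, put $G_p=e^{i\vartheta}G(\cdot-\xi)$ and
$$
Y(p)=K^{-1}\operatorname{Re}\int e^{-i\vartheta}Z(\xi+\eta)\,F(\eta)^2G(\eta)\,d\eta .
$$
Since $B_-G=G$, this is the coordinate of $Z$ along $G_p$. So $Y$ is a smooth stationary Gaussian field with covariance
$$
\varrho(p)=\cos\vartheta\int\psi(x)^2e^{2\pi ix\xi}dx .
$$
The function $\varrho$ equals $1$ only at $p=0$, where its Hessian is $-\Sigma$ with $\Sigma=\operatorname{diag}(4\pi^2\mu,1)$. Because $\phi$ and $\psi$ have bounded variation, the functions $F$, $G$, $G'$, $\varrho$ and the derivatives of $\varrho$ are all $O(1/(1+|\xi|))$.

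Define
$$
y_p=e^{-i\vartheta}Z(\xi+\cdot)-Y(p)G,\qquad d_p=K^{-1}P_r(FG\operatorname{Re}y_p),
$$
$$
Q(p)=K^{-1}\|Fy_p\|^2+4\langle Rd_p,d_p\rangle .
$$
The definition of $Y$ gives $\int F^2G\operatorname{Re}y_p=0$, that is, $d_p\perp F$.

An *$\epsilon$-peak* is a critical point $p=(\xi,\vartheta)$ of $Y$ with $\xi\in\Xi'$ and $w(\xi)Y(p)>1-\epsilon$. The position of a peak, and distances between peaks, refer to $\xi$. We will show that the top eigenvalues are approximately the numbers $w^2(Y^2+Q)$ at the peaks.

#### The field on a window

Consider the windows $\mathcal W_i=[im^2,(i+5)m^2]$ contained in $\Xi$, and let $w_i=\max_{\mathcal W_i}w$. Every point of $\Xi'$ lies in the middle fifth of some window.

**Lemma 4.2.** *With high probability, for every $i$ there is $z_i\in\mathcal B_1$ with $\|z_i\|\le1$ such that, for $\xi\in\mathcal W_i$,*
$$
w_iZ(\xi)=z_i(\xi)+O(L^{-1/3}),\qquad w_iY(p)=\operatorname{Re}\langle z_i,G_p\rangle+O(L^{-1/3}).\tag{4.7}
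$$
*The second estimate holds in $C^2$ norm.*

*Proof.* The seminorm $\sup_{\mathcal W_i}|Z|+\|Y\|_{C^2(\xi\in\mathcal W_i)}$ has mean $O(\sqrt{\log m})=O(\log L)$. Apply Gaussian isoperimetry to the set where it is at most twice its mean, with $u=\min(1/w_i,2\sqrt L)$. This gives (4.7) outside an event of probability $e^{-u^2/2}$. By H1 and H3, these probabilities sum to at most $n^{-1}+Cm^{-2}\int_\Xi e^{-1/(2w^2)}d\xi$, which tends to zero. ∎

In the next two lemmas we work on the event where H2 and (4.7) hold and where $|Z(\xi)|^2\le C\log(n+|\xi|)$ for all $\xi\in\mathbb R$. This event has high probability.

Let $\mathcal S=\{s>L^{-1/4}\}\subset\mathbb R/n\mathbb Z$. Every $z\in\mathcal B_1$ satisfies $\sum_k\sup_{[k,k+1]}|z|^2\le C\|z\|^2$. Hence $s\le C$, and in each arc of length $m^2$ the set $\mathcal S$ is covered by $L$ unit intervals.

#### Reduction to blocks

By this sparsity, we can cut the circle into arcs $J$ of length at most $3m$ whose endpoints are at distance at least $m/(4L)$ from $\mathcal S$. We choose the cuts symmetric under $\xi\mapsto-\xi$, and we include $0$ and $n/2$ among them.

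Let $\Pi_J$ be the projection onto the span of the $\mathsf b_\kappa$ with $\kappa\in J$. Let $\Pi$ be the projection onto the span of those with $\operatorname{dist}(\kappa,\mathcal S)\le\sqrt m$. Set
$$
T_J^\pm=\Pi_J\big(T\pm L^{-1/4}(1-\Pi)\big)\Pi_J,\qquad T^\pm=\sum_JT_J^\pm .
$$

**Lemma 4.3.** *We have $T^--O(m^{-c})\le T\le T^++O(m^{-c})$. If $J\cap\mathcal S=\emptyset$, then $\|T_J^\pm\|=o(1)$.*

*Proof.* Let $T'=T-\sum_J\Pi_JT\Pi_J$. By (4.1),
$$
|\langle T\mathsf b_\kappa,\mathsf b_{\kappa'}\rangle|\le CL/(1+|\kappa-\kappa'|),
$$
with distances measured on the circle. The absolute column sums of $T'\Pi$ are therefore $O(L^2)$. Its nonzero entries have $|\kappa-\kappa'|\ge m/(5L)$, and each arc of length $m^2$ contains $O(L\sqrt m)$ indices of $\Pi$. So its absolute row sums are $O(L^3/\sqrt m)$. By Schur's test, $\|T'\Pi\|$ is negligible.

Consider next the map $v\mapsto\hat v\mathbf 1_{\mathcal S}$ on the range of $1-\Pi$. Its kernel satisfies $\sum_\kappa|\hat{\mathsf b}_\kappa(\xi)|\le CL$ and $\int_{\mathcal S}|\hat{\mathsf b}_\kappa|\le CL/\sqrt m$. Its norm is again negligible. Since $s\le L^{-1/4}$ outside $\mathcal S$,
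$$
0\le(1-\Pi)T(1-\Pi)\le L^{-1/4}+O(m^{-c}).
$$
The block diagonal part of this matrix obeys the same bounds. Hence $\|(1-\Pi)T'(1-\Pi)\|\le L^{-1/4}+O(m^{-c})$, and the first claim follows. For the second, note that $\Pi_J\Pi=0$ when $J\cap\mathcal S=\emptyset$. ∎

Complex conjugation maps a block that meets $\mathcal S$ to its mirror image. The two blocks thus have the same spectrum, which explains the doubling in (4.4). From now on $J\subset[0,n/2]$.

#### The spectrum of one block

**Lemma 4.4.** *For every small $\epsilon>0$ there is $\delta>0$ such that the following holds for large $n$.*

*(a) Every $\epsilon$-peak lies in $\mathcal S$, and each block contains at most one.*

*(b) If $J$ contains no $\epsilon$-peak, then $\lambda_1(T_J^\pm)\le1-\delta$.*

*(c) If $J$ contains the $\epsilon$-peak $p=(\xi,\vartheta)$, then $\lambda_2(T_J^\pm)\le1-\delta$ and*
$$
\lambda_1(T_J^\pm)=w(\xi)^2\big(Y(p)^2+(1+O(\sqrt\epsilon))Q(p)\big)+O(m^{-c}).\tag{4.8}
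$$
*Up to a phase, the top eigenvector is within $O(\sqrt\epsilon)$ of $e_{\xi/n}$.*

*Proof.* (a) Let $p$ be a peak in the middle fifth of $\mathcal W_i$. By (4.7), $\operatorname{Re}\langle z_i,G_p\rangle\ge1-2\epsilon$. Hence
$$
\|z_i-G_p\|_\infty\le\|z_i-G_p\|\le2\sqrt\epsilon,\qquad w_iY(p)=1+O(\epsilon).\tag{4.9}
$$
It follows that $s(\xi)\ge c$. It also follows that $w_iY$ is within $C\sqrt\epsilon$ of $\varrho(\cdot-p)$ in $C^2$ on the window. Any other peak in the window would lie in a small ball around $p$ on which $Y$ is strictly concave. This is impossible.

For (b) and (c) we may assume that $J$ meets $\mathcal S$. Choose a window $\mathcal W_i$ that contains the $m^2$-neighbourhood of $J$. For $\kappa\in J$, identify $\mathsf b_\kappa$ with $\sqrt r\operatorname{sinc}(r(\cdot-\kappa))$, so that $T_J^\pm$ acts on $\mathcal B_r$.

In either representation, a unit vector in the range of $\Pi_J$ has mass $O(1/m)$ outside $\mathcal W_i$. On $\mathcal W_i$ the two representations differ by $O(\sqrt m/n)$, by (4.1). Therefore
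$$
\Pi_JT\Pi_J=\Pi_JM\Pi_J+O(m^{-c}),\qquad M=K^{-1}P_r\,|w_iZ|^2\mathbf 1_{\mathcal W_i}\,P_r,\tag{4.10}
$$
and, less precisely,
$$
T_J^\pm=K^{-1}\Pi_J|z_i|^2\Pi_J+o(1).\tag{4.11}
$$

(b) Suppose that $\lambda_1(T_J^\pm)>1-\delta$. By (4.11), some unit vector $v$ in the range of $\Pi_J$ satisfies $\int|z_iv|^2\ge K(1-2\delta)$. By Theorem 2.1(b), there is $p'=(\xi',\vartheta')$ such that $z_i$ is close to $G_{p'}$ and $v$ is close to a multiple of $F(\cdot-\xi')$. Both errors can be made arbitrarily small by the choice of $\delta$.

The statement about $v$ forces $\operatorname{dist}(\xi',J)=O(1)$. The statement about $z_i$ and (4.7) show that $Y$ has a local maximum near $p'$ at which $wY>1-\epsilon$. There $s\ge c$, so this point lies in $\mathcal S$ and in $\Xi'$, and it is a peak. Since $\mathcal S$ is far from the endpoints of $J$, the peak lies in $J$.

(c) Translate and multiply $Z$ by a phase, so that $p=(0,0)$. Write $t=Y(p)$ and $y=y_p$, so that $Z=tG+y$. By (a), all indices with $|\kappa|\le\sqrt m$ belong both to $\Pi_J$ and to $\Pi$.

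We have $\langle A\mathsf b_\kappa,\mathsf b_\kappa\rangle\le C(1+|\kappa|)^{-2}$, so $\Pi_JA\Pi_J-A$ is negligible. With (4.9) and (4.11), this gives $\|T_J^\pm-A\|\le C\sqrt\epsilon$. Thus (4.2) applies. It yields the bound on $\lambda_2$ and a top eigenvector within $O(\sqrt\epsilon)$ of $F$. Up to a common phase, the coefficients of $e_{\xi/n}$ in the basis $(\mathsf b_\kappa)$ are Riemann sums for those of $F$, and $\|e_{\xi/n}\|\to1$. This proves the claim about the eigenvector.

The coefficients of $F$ and of $MF$ are $O(\log(2+|\kappa|)/(1+|\kappa|))$. By (4.10), therefore, $T_J^\pm F=MF+O(m^{-c})$. Expand $|Z|^2=t^2G^2+2tG\operatorname{Re}y+|y|^2$. Since $Z$ grows only logarithmically, the indicator of $\mathcal W_i$ can be removed from any term at a negligible cost. We obtain
$$
T_J^\pm F=w_i^2\Big(t^2F+2t\,d_p+K^{-1}P_r\big(|y|^2F\mathbf 1_{\mathcal W_i}\big)\Big)+O(m^{-c}).
$$
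Its inner product with $F$ is $w_i^2(t^2+K^{-1}\|Fy\|^2)+O(m^{-c})$.

By (4.7) and (4.9), $|w_iy|\le C\sqrt\epsilon$ on $\mathcal W_i$. Also $\|d_p\|\le C\|Fy\|$. So the component of $T_J^\pm F$ orthogonal to $F$ is
$$
2w_id_p+O\big(\sqrt\epsilon\,w_i\|Fy\|\big)+O(m^{-c}).
$$
Insert these two expressions into (4.2), and use H1 to replace $w_i$ by $w(\xi)$. This gives (4.8). ∎

#### Counting the peaks

Define the *height* of a peak by $\chi(p)=\sigma_n\big(w(\xi)^2(Y(p)^2+Q(p))-1\big)$. Thus $\chi(p)>x$ if and only if $Y^2+Q>u_x^2$.

**Lemma 4.5.** *(a) There is $\tau>0$ such that, for every $x$,*
$$
\lim_{q\to\infty}\limsup_n\ \mathbb E\,\#\big\{\tfrac12\text{-peaks with }Q\ge q\text{ and }Y^2+(1+\tau)Q>u_x^2\big\}=0 .
$$
*(b) For each $\epsilon\le1/2$, the heights of the $\epsilon$-peaks converge to a Poisson process of intensity $e^{-x}dx$, on every half-line $(x,\infty)$. With high probability, all peaks of height above $x$ lie in $\Xi_0$.*

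*Proof.* Fix $p$. The variables $Y$, $\partial_\vartheta Y$ and $\partial_\xi Y$ at $p$ are the coordinates of $e^{-i\vartheta}Z(\xi+\cdot)$ along $G$, $iG$ and $-G'$. These three vectors are orthogonal in the real Hilbert space $\mathcal B_1$.

Condition on $Y(p)=t$ and $\nabla Y(p)=0$. Then $y_p$ is the standard Gaussian field of the orthogonal complement of these vectors, whatever $t$ and $p$ are. The Hessian of $Y$ is $-t\Sigma+H$, where $H$ is linear in $y_p$. The variable $Q$ is the quadratic form of $B_+$ in $\operatorname{Re}y_p$ plus that of $B_-$ in $\operatorname{Im}y_p$.

By Theorem 2.1(c), the three removed directions are exactly those with eigenvalue $1$. Hence $Q$ has the law of $\sum_j\nu_jg_j^2$, where the $g_j$ are independent standard normal variables and the $\nu_j$ are the other eigenvalues of $B_+$ and $B_-$. Since $\sum\nu_j<\infty$ and $\max\nu_j<1$, there is $\tau>0$ such that
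$$
\mathbb Ee^{Q/2}=\frac{c_r}{\sqrt{\pi\mu}},\qquad\mathbb Ee^{(1+2\tau)Q/2}\le C.\tag{4.12}
$$
For a weight $\Phi$ supported on $t\ge1$, the Kac–Rice formula becomes, after integration in $\vartheta$,
$$
\mathbb E\sum_p\Phi=\sqrt{2\pi\mu}\iint t^2e^{-t^2/2}\,\mathbb E\Big[\Big(1+O\Big(\frac{1+\|H\|^2}{t}\Big)\Big)\Phi\Big]dt\,d\xi.\tag{4.13}
$$

(a) The integral of $t^2e^{-t^2/2}$ over $\{t>0:t^2+(1+\tau)Q>u_x^2\}$ is at most $Cu_xe^{-u_x^2/2}e^{(1+\tau)Q/2}$. By H3, the expected number is at most $C\,\mathbb E[(1+\|H\|^2)e^{(1+\tau)Q/2};Q\ge q]$. Now use (4.12) and Hölder's inequality.

(b) Fix $q$ and keep only the peaks with $Q<q$. We have $u_x\ge c\sqrt L$. So (4.12) and (4.13) show that those of height above $x$ have intensity
$$
(1+o(1))\,\pi_q\cdot2c_r\Upsilon(u_x^2/2)\,d\xi,\qquad\pi_q=\lim_n\frac{\mathbb E[e^{Q/2};Q<q]}{\mathbb Ee^{Q/2}} .
$$
This intensity is $O(n^{-c})$. By H3, its integral over $\Xi'$ tends to $\pi_qe^{-x}$, and its integral outside $\Xi_0$ tends to zero.

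Call a peak $p$ *regular* if $Y(p)<L$ and if the field $Y-Y(p)\varrho(\cdot-p)$ has $C^2$ norm less than $L^{1/4}$ within distance $m$ of $p$. Under the conditioning above, this field depends only on $y_p$, and its norm is $O_P(\log L)$. By (4.13), the expected number of irregular peaks with $Q<q$ and height above $x$ tends to zero.

Two regular peaks $p,p'$ are more than $m$ apart. Otherwise, if $Y(p')\ge Y(p)$, regularity of $p$ gives $\varrho(p'-p)\ge1-o(1)$. Then $p'$ lies in a ball around $p$ on which $Y$ is strictly concave, a contradiction.

We compute the $k$-th factorial moment of the number of regular peaks with $Q<q$ and height above $x$, using the Kac–Rice formula for $k$-tuples. Only tuples $(p_1,\dots,p_k)$ with mutual distances above $m$ occur. The covariance matrix of the vectors $(Y,\nabla Y)(p_j)$ is then block diagonal up to $O(1/m)$. Since $t_j=Y(p_j)<L$, their joint density at $(t_j,0)_{j\le k}$ is $1+o(1)$ times the product of the marginal densities.

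The covariances between the variables $(Y,\nabla Y,H,Fy_p)$ at two different points of the tuple are negligible. Here $Fy_p$ is regarded as an element of $L^2$, and the bound follows from the decay of $F$, $G$, $G'$, $\varrho$ and $\operatorname{sinc}$. By Gaussian regression, the conditional law of $(H_j,Fy_{p_j})_{j\le k}$ therefore approaches the product of the one-point laws. This holds uniformly in the $p_j$ and $t_j$, and all moments stay bounded. Recall that $Q$ is a continuous function of $Fy_p$, and note that its limit law has no atoms.

If all distances exceed $2m$, the same regression shows that the regularity conditions hold with conditional probability $1-o(1)$. The integrand then equals the product of the one-point integrands, up to an error $o(1)\prod_jt_j^2e^{-t_j^2/2}$ supported on $\{t_j^2>u_x(\xi_j)^2-q\text{ for all }j\}$. This error integrates to $o(1)$. Tuples with some distance between $m$ and $2m$ contribute $O(mn^{-c})$.

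The factorial moment thus tends to $(\pi_qe^{-x})^k$. The same computation applies to mixed factorial moments for disjoint intervals of heights. This proves Poisson convergence with intensity $\pi_qe^{-x}dx$. Finally let $q\to\infty$, using (a) and $\pi_q\to1$. ∎

#### End of the proof

Fix $x$, and take $\epsilon$ so small that the term $O(\sqrt\epsilon)$ in (4.8) is at most $\tau$ in absolute value. By Lemma 4.4, the eigenvalues of $T^\pm$ above $1+x/\sigma_n$ are among the numbers $\lambda_1(T_J^\pm)$ for blocks containing a peak, each counted twice. Since $\sigma_nw^2\le C$,
$$
\sigma_n\big(\lambda_1(T_J^\pm)-1\big)=\chi(p)+O(\sqrt\epsilon\,Q(p))+o(1).
$$
If the left side or $\chi(p)$ exceeds $x$, then $Y^2+(1+\tau)Q>u_{x-1}^2$. By Lemma 4.5(a), all such peaks have $Q<q$, outside an event whose probability is small when $q$ is large.

Let $n\to\infty$, then $\epsilon\to0$, then $q\to\infty$, and finally $x\to-\infty$. The matrices $T^\pm$ do not depend on $\epsilon$. By Lemma 4.5(b), both satisfy (4.4), and $\sigma_n(\lambda_j(T^+)-\lambda_j(T^-))\to0$ in probability for each $j$. Lemma 4.3 now gives (4.4) for $T$.

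Let $E$ be the projection onto the top $2k$ eigenvectors of $T^-$. By Lemmas 4.4(c) and 4.5(b), for every $\epsilon>0$ we have $E\in\mathcal E(k,\epsilon)$ with high probability. Lemma 4.3 gives $\operatorname{tr}(ET)\ge\sum_{j\le2k}\lambda_j(T^-)-O(m^{-c})$. This proves (4.5). ∎

### 4.4. Proof of Theorem 2.5

Let $Z_n=\hat X/\sqrt{n\gamma(n)}$, so that $\widehat\Gamma_N/(n\gamma(n))=T_N[|Z_n|^2]$.

*Low frequencies.* By Karamata's theorem, $\sum_{|h|<n}|\gamma(h)|\le Cn\gamma(n)$. Hence $(n^2\gamma(n))^{-1/2}\sum_{t=1}^nv_tX_t$ has $L^2$ norm at most $C\max|v_t|$. Approximating exponentials by step functions, we deduce that the finite-dimensional laws of $Z_n$ converge to those of $Z_\infty$. The same bound, applied to $Z_n'$, gives tightness in $C[-M,M]$ for each $M$.

The nonzero eigenvalues of $T_N[|Z_n|^2\mathbf 1_{[-M,M]}]$ are those of the integral operator on $[-M,M]$ with kernel
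$$
|Z_n(\xi)|\ r_N\Delta_N(r_N(\xi-\eta))\ |Z_n(\eta)| .
$$
By (4.1), they converge jointly in law to those of $P_r|Z_\infty|^2\mathbf 1_{[-M,M]}P_r$.

*High frequencies.* A unit vector $v$ satisfies $|\hat v|^2\le r_N$. Hölder's inequality then gives $\|T_N[s]\|\le C\|s\|_{L^q(-n/2,n/2)}$, and the same bound holds for $P_rsP_r$ with the norm of $L^q(\mathbb R)$. By A3, it is enough to prove that
$$
\lim_{M\to\infty}\limsup_n\int_{M<|\xi|<n/2}\big(\mathbb E|Z_n(\xi)|^2\big)^qd\xi=0.\tag{4.14}
$$
Let $k_n$ be the step function equal to $(1-|h|/n)_+\gamma(h)/\gamma(n)$ on the interval of length $1/n$ centered at $h/n$. Then $\hat k_n(\xi)=\operatorname{sinc}(\xi/n)\,\mathbb E|Z_n(\xi)|^2$.

The conjugate exponent $q'$ of $q$ satisfies $q'|\rho|<1$. Pointwise convergence and Karamata's theorem show that $k_n\to(1-|x|)_+|x|^\rho$ in $L^{q'}$. By the Hausdorff–Young inequality, $\hat k_n$ converges in $L^q$, and (4.14) follows. By Fatou's lemma, $|Z_\infty|^2\in L^q$ almost surely. This proves compactness and the convergence.

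In the Gaussian case, the limit of the largest eigenvalue dominates a nonzero nonnegative Gaussian quadratic form, so it is not constant. It is also nonnegative. By the convergence of types theorem, no normalization can give a Gumbel limit. ∎

## 5. Proof of Theorem 2.1

### 5.1. Compactness and regularity

The function $K_r$ is nondecreasing, and scaling gives $K_r=rK_{1/r}$. Thus $K_r/r$ is nonincreasing, and $K_r$ is continuous.

Let $(F_k,G_k)$ be as in (b). These functions are uniformly bounded, and $\int|F_kG_k|^2\le\|F_kG_k\|_\infty$. After a common translation we may assume that $|F_kG_k(0)|\ge K/2$. Along a subsequence they converge, weakly and pointwise, to nonzero functions $F_\infty\in\mathcal B_r$ and $G_\infty\in\mathcal B_1$. By dominated convergence,
$$
\|F_kG_k\|^2=\|F_\infty G_\infty\|^2+\|(F_k-F_\infty)(G_k-G_\infty)\|^2+o(1).
$$
With $a=\|F_\infty\|^2$ and $b=\|G_\infty\|^2$, this gives $1\le ab+(1-a)(1-b)$. Since $a,b\in(0,1]$, we get $a=b=1$. The convergence is therefore strong, and the limit is a maximizer.

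This proves that maximizers exist, and it proves (b) once (a) is known. It also gives $K<1$, because $|G_\infty|\le1$, $G_\infty$ vanishes at infinity, and $F_\infty\neq0$ almost everywhere.

At a maximizer, each function is a top eigenfunction of the operator defined by the other. Its Fourier transforms therefore solve
$$
\lambda F=P_r(|G|^2F),\qquad\lambda G=P_1(|F|^2G)\tag{5.1}
$$
with $\lambda=K$.

Consider any $L^2$ solution of (5.1) with $\lambda>0$. Put $\omega(x)=\sup_{|\xi|\ge x}(|F|+|G|)$, which tends to zero. Split the integrals defining $P_r$ and $P_1$ at $|\eta|=x/2$. This gives
$$
\omega(x)\le C/x+C\omega(x/2)^2\le C/x+\omega(x/2)/4
$$
for large $x$, whence $\omega(x)=O(1/x)$. So $|G|^2F$ and $|F|^2G$ are $O(|\xi|^{-3})$. The inverse transforms of $F$ and $G$ are therefore $C^1$ on the closed intervals $I_r$ and $I_1$.

Now let $\psi\ge0$ have unit norm. On $L^2(I_r)$, the operator $P_r|\hat\psi|^2P_r$ has kernel $\int\psi(u)\psi(u+x-y)\,du$. This kernel is continuous, nonnegative, and equal to $1$ on the diagonal. Some power of the operator thus has a strictly positive kernel.

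By the Perron–Frobenius theorem, the top eigenvalue $\lambda$ is simple and its eigenfunction is strictly positive on $I_r$. By symmetry the eigenfunction is even. By Mercer's theorem it is at most $\lambda^{-1/2}$ when normalized. The same holds with the two intervals exchanged.

### 5.2. Uniqueness

We first construct one log-concave solution of (5.1), and then compare every maximizer with it.

Maximize (1.2) over even log-concave pairs only. If $\psi$ is even and log-concave, so is the top eigenfunction above. Indeed, it is the normalized limit of the iterates of $u\mapsto\mathbf 1_{I_r}(\psi*\psi*u)$, started from a constant.

In a maximizing sequence we may therefore replace each function in turn by the top eigenfunction defined by the other. The new sequence is uniformly bounded, so Helly's theorem gives a maximizer $(\phi,\psi)$ within the class. Each of $\phi,\psi$ is the top eigenfunction defined by the other. Hence, for some $\lambda>0$,
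$$
\lambda\phi=\phi*\psi*\psi\ \text{ on }I_r,\qquad\lambda\psi=\psi*\phi*\phi\ \text{ on }I_1.\tag{5.2}
$$

Let $\mathbb E_x$ refer to independent variables $U_1,U_2,U_3$ with densities proportional to $\phi,\psi,\psi$, conditioned on $U_1+U_2+U_3=x$. Define $\mathbb E_x'$ in the same way with $\psi,\phi,\phi$. For functions $\alpha$ on $I_r$ and $\beta$ on $I_1$, put
$$
\Psi=\alpha(U_1)+\beta(U_2)+\beta(U_3),\qquad\Psi'=\beta(U_1)+\alpha(U_2)+\alpha(U_3).
$$

**Lemma 5.1.** *Let $\alpha,\beta$ be real, even and $C^1$. Suppose that, up to additive constants, either*
$$
\alpha(x)=\log\mathbb E_xe^{\Psi}\ \text{ on }I_r,\qquad\beta(x)=\log\mathbb E'_xe^{\Psi'}\ \text{ on }I_1,\tag{5.3}
$$
*or*
$$
\alpha(x)=\mathbb E_x\Psi\ \text{ on }I_r,\qquad\beta(x)=\mathbb E'_x\Psi'\ \text{ on }I_1.\tag{5.4}
$$
*Then $\alpha$ and $\beta$ are constant.*

*Proof.* Efron's theorem [Ef] states that independent variables with log-concave densities, conditioned on their sum, are stochastically increasing in that sum for the coordinatewise order. By Strassen's theorem [St], the conditioned vectors $U$ at $x$ and $\tilde U$ at $x-\epsilon$ can be coupled so that $\tilde U_i\le U_i$ for all $i$. Under this coupling,
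$$
\sum_i|U_i-\tilde U_i|=\epsilon.\tag{5.5}
$$

Suppose that $\Lambda=\max(\|\alpha'\|_\infty,\|\beta'\|_\infty)>0$. Let $x$ be the smallest nonnegative point at which $|\alpha'|$ or $|\beta'|$ equals $\Lambda$. By evenness, $x>0$. We treat the case $|\alpha'(x)|=\Lambda$; the other case is symmetric.

For small $\delta>0$, the event $\mathcal A=\{\max_i|U_i|\le x-\delta\}$ has positive conditional probability, since it contains a neighbourhood of $(x-2\delta,\delta,\delta)$. By the choice of $x$, there is $\delta'>0$ such that $|\alpha'|$ and $|\beta'|$ are at most $\Lambda-\delta'$ at all points of modulus at most $x-\delta/2$. For $\epsilon<\delta/2$, (5.5) then gives
$$
|\Psi(U)-\Psi(\tilde U)|\le\epsilon\,(\Lambda-\delta'\mathbf 1_{\mathcal A}).
$$
Let $\epsilon\to0$. Under (5.4) we obtain $|\alpha'(x)|\le\Lambda-\delta'\,\mathbb P_x(\mathcal A)$. Under (5.3) we obtain the same bound with $\mathbb P_x$ tilted by $e^\Psi$. Both bounds contradict $|\alpha'(x)|=\Lambda$. ∎

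Let $(\phi_1,\psi_1)$ be any nonnegative maximizer of (1.2). By Section 5.1, the functions $\alpha=\log(\phi_1/\phi)$ and $\beta=\log(\psi_1/\psi)$ are even and $C^1$. Dividing the equations for $(\phi_1,\psi_1)$ by (5.2) gives (5.3). By Lemma 5.1 and the normalization, $(\phi_1,\psi_1)=(\phi,\psi)$. In particular $\lambda=K$.

Taking moduli does not decrease $\|u*v\|_2$. A general maximizer thus has the form $(e^{i\alpha}\phi,e^{i\beta}\psi)$, with real $C^1$ functions $\alpha,\beta$. Equality in the triangle inequality forces $\alpha(x)+\beta(y)$ to be constant on each segment $x+y=\text{const}$. Hence $\alpha'(x)=\beta'(y)$ for all $x,y$, so $\alpha$ and $\beta$ are affine with the same slope. This proves (a) and (b).

### 5.3. Nondegeneracy

The operators $GP_r$ and $FP_1$ are Hilbert–Schmidt, so $A$, $B_-$ and $D$ are trace class. The claims about $A$ and $B_-$ follow from Section 5.1, and formula (4.2) is therefore available.

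By (5.1), $DG=F$ and $D^*F=G$. Hence $B_+G=G$, and $D$ maps $G^\perp$ into $F^\perp$. Clearly $B_+\ge0$. All the operators commute with complex conjugation, so it suffices to consider real functions $y\in\mathcal B_1$ orthogonal to $G$.

Apply (4.2) to $M=K^{-1}P_r(G+\epsilon y)^2P_r$. This gives
$$
\lambda_1(M)=1+\epsilon^2\langle B_+y,y\rangle+O(\epsilon^3).
$$
By the definition of $K$, the left side is at most $1+\epsilon^2\|y\|^2$. Thus $B_+\le1$.

The equation $B_+y=y$ holds if and only if there is $v\perp F$ such that
$$
v=Av+2Dy,\qquad y=B_-y+2D^*v,\tag{5.6}
$$
in which case $v=2RDy$. Differentiating (5.1) shows that $(v,y)=(F',G')$ is a solution.

Conversely, let $(v,y)$ be a real solution, and write $v=\widehat{\alpha\phi}$ and $y=\widehat{\beta\psi}$. The convolutions $\phi*\phi$, $\phi*\psi$ and $\psi*\psi$ are Lipschitz. So (5.6) shows that $\alpha$ and $\beta$ are $C^1$. After division by (5.2), the system (5.6) is exactly (5.4), with no additive constants.

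Since $v$ and $y$ are real, the real parts of $\alpha,\beta$ are even and their imaginary parts are odd. Each part solves (5.4) separately. By Lemma 5.1 the real parts are constant, and $\operatorname{Re}\beta=0$ because $y\perp G$.

Let $\alpha_1,\beta_1$ be the imaginary parts. Give $(U_1,\dots,U_4)$ the density proportional to $\phi(u_1)\psi(u_2)\psi(u_3)\phi(u_4)$ on the hyperplane $\sum u_i=0$. Set
$$
S=\alpha_1(U_1)+\beta_1(U_2)+\beta_1(U_3)+\alpha_1(U_4).
$$
Because $\alpha_1$ and $\beta_1$ are odd, (5.4) says that $\mathbb E[S\mid U_i]=0$ for each $i$. Hence $\mathbb ES^2=0$, and $S$ vanishes identically. Differentiating in the direction $(1,-1,0,0)$ at the point $(u,u',-u',-u)$ gives $\alpha_1'(u)=\beta_1'(u')$. So $\beta_1$ is linear, and $y$ is a multiple of $G'$. This proves (c).

Finally, apply (b) to the maximizers at parameters $r_k\to r$, and take moduli of the inverse transforms. This shows that $\phi$ and $\psi$ are continuous in $r$. Then $GP_r$ and $FP_1$ are continuous in Hilbert–Schmidt norm, so $A$, $B_-$ and $D$ are continuous in trace norm. The top eigenvalue of $A$ is simple, so $R$ is continuous in operator norm. This proves (d) and completes the proof of Theorem 2.1. ∎
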